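# The optimal cutset-projection test for Kuramoto synchronization, and a larger domain for the inverse Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarpour, Huang and Bullo proved that a Kuramoto network has a stable synchronized state, given by a convergent inverse Taylor series, whenever $\|B^\top L^\dagger\omega\|_\infty<h(\|\mathcal P_{\rm cyc}\|_\infty)$. We improve both conclusions. For existence we give an explicit threshold that is at least $h(\|\mathcal P_{\rm cyc}\|_\infty/4)$. It beats the best previous test of this type, and it is exactly optimal for every prescribed phase bound and every bound $k\ge4$ on $\|\mathcal P_{\rm cut}\|_\infty$. For the series we enlarge the guaranteed radius of convergence on every graph with a cycle, asymptotically by a factor $1.74$. We also construct networks just above the existence threshold that have no stable equilibrium anywhere on the torus and whose series diverges.

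## 1. Setting and previous results

Let $G$ be a connected simple graph on $n$ nodes, with oriented incidence matrix $B$, diagonal matrix $\mathcal A$ of positive weights $a_e$, and Laplacian $L=B\mathcal AB^\top$. The Kuramoto model is
$$\dot x=\omega-B\mathcal A\sin(B^\top x),\qquad x\in\mathbb T^n,\quad \omega\perp\mathbf 1 .$$
Scalar functions act on vectors componentwise. The symbol $\|\cdot\|$ denotes the $\ell_\infty$ norm and its induced matrix norm. Put
$$V=\operatorname{Im}B^\top,\quad P=B^\top L^\dagger B\mathcal A,\quad Q=I-P,\quad \eta=B^\top L^\dagger\omega,\quad \kappa=\|P\|,\quad p=\|Q\|.$$
Here $P$ and $Q$ are the cutset and cycle projections. We have $\kappa\ge1$ and $|\kappa-p|\le1$, and $p\ge1$ unless $G$ is a tree. The map $\omega\mapsto\eta$ is a bijection from $\mathbf 1^\perp$ to $V$.

A state $x$ is an equilibrium exactly when its edge angles $z=B^\top x$ satisfy
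$$P\sin z=\eta. \tag{1}$$
A *$\gamma$-cohesive solution* is a solution $z\in V$ of (1) with $\|z\|\le\gamma$. This is an equilibrium in the set $S^G(\gamma)$ of [1, 2].

The Jacobian at an equilibrium is $-H$, where $H=B\mathcal A\operatorname{diag}(\cos z)B^\top$. If $\|z\|<\pi/2$, the equilibrium is exponentially stable modulo rotation. We call an equilibrium *weakly stable* if $H\succeq0$. All other equilibria are linearly unstable.

Let $A_j$ be the homogeneous term of degree $j$ in the Taylor series at $0$ of the local inverse of $\phi\mapsto P\phi+Q\arcsin\phi$. Even terms vanish, $A_1(\eta)=\eta$, and $A_3(\eta)=-\frac16Q\eta^3$. The series $\sum_jA_j(\eta)$ is the *inverse Taylor expansion* of [1].

**Uniform tests.** Dörfler, Chertkov and Bullo [3] proposed the test $\|\eta\|\le\sin\gamma$. It is exact on trees but is not sufficient in general. The rigorous tests use the decreasing function
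$$h(s)=\max_{0\le\theta\le\pi/2}\big[\sin\theta-s(\theta-\sin\theta)\big]=\sqrt{2s+1}-s\arccos\tfrac{s}{s+1}.$$

* The main theorem of Jafarpour, Huang and Bullo [1] assumes $\|\eta\|<h(p)$. It gives a stable cohesive solution $z^*$ and convergence of $\sum_j A_j(\eta)$ to $\sin z^*$.
* Jafarpour and Bullo [2] prove existence, without the series, when $\|\eta\|\le g(\kappa)$. Their function can be written as $g(\kappa)=h\big(\frac{\kappa-1}2\big)$.

To my knowledge, $g(\kappa)$ is the best known existence threshold in terms of $\kappa$ or $p$, and $h(p)$ is the best known radius for the series.

**Instance-by-instance methods.** A given instance can be decided by iteration or by convex optimization [4, 5]. Neupane and Cui [6] and Bačić et al. [7] recently gave certificates based on the weighted Euclidean norm of the cycle residual of a trial flow. With $d=Q\arcsin\eta$, the certificate of [7] is
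$$\big|\eta_e-\tfrac12d_e\big|+\tfrac12\sqrt{(Q_{ee}/a_e)\,d^\top\mathcal Ad}\le\sin\gamma\qquad\text{for all }e .$$
On benchmark grids these certificates are much less conservative than uniform tests. However, they give no uniform threshold. Gluing $N$ copies of a network at one node leaves $\kappa$, $p$ and $\|\eta\|$ unchanged and multiplies the residual norm by $\sqrt N$. So they fail for large $N$ whenever the residual is nonzero, however small $\|\eta\|$ is. They also do not address convergence of the series.

## 2. New results

For $0\le\theta\le\pi/2$ and $k\ge1$ define
$$E(\theta)=\max_{0\le u\le1}\frac{\sin(u\theta)-u\sin\theta}{1+u},\qquad F_k(\theta)=\sin\theta-(k-1)E(\theta),$$
$$\Gamma(k,\gamma)=\max_{0\le\theta\le\gamma}F_k(\theta),\qquad \Gamma(k)=\Gamma(k,\pi/2).$$

**Theorem 1 (the optimal test).** Let $k\ge1$ and $0<\gamma\le\pi/2$.

(a) Suppose $\kappa\le k$, which holds in particular if $p\le k-1$. If $\|\eta\|\le\Gamma(k,\gamma)$, there is a unique $\gamma$-cohesive solution. It is exponentially stable if $\gamma<\pi/2$ or $\|\eta\|<\Gamma(k,\gamma)$.

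(b) If $k\ge4$ and $\rho>\Gamma(k,\gamma)$, there is an outerplanar network with $p<k-1$, $\kappa<k$ and $\|\eta\|<\rho$ that has no $\gamma$-cohesive solution.

For $k\ge4$, therefore, $\Gamma(k,\gamma)$ is the exact threshold both for the class $\{\kappa\le k\}$ and for the class $\{p\le k-1\}$.

**Theorem 2 (convergence).** Suppose that
$$\|\eta\|\le R(\kappa):=\sqrt{\frac{27}{10(\kappa+3)}}.$$
Then there is a unique $\pi/2$-cohesive solution $z^*$, and it is exponentially stable. The series $\sum_jA_j(\eta)$ converges absolutely to $\sin z^*$, and
$$\|A_j(\eta)\|\le2\big(\|\eta\|/R(\kappa)\big)^j .$$

Taking $u=\frac12$ in the definition of $E$ leads to
$$E_*(\theta)=\tfrac13\big(2\sin\tfrac\theta2-\sin\theta\big)\le E(\theta),\qquad \Gamma_*(k)=\max_{0\le\theta\le\pi/2}\big[\sin\theta-(k-1)E_*(\theta)\big]\ge\Gamma(k).$$

**Theorem 3 (failure on the whole torus).** Let $k\ge700$ and $\rho>\Gamma_*(k)$. There are a weighted outerplanar graph with $\kappa<k$ and a nonempty open set $O\subset\{\eta\in V:\|\eta\|<\rho\}$ such that:

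(a) for $\eta\in O$ there is no weakly stable equilibrium on $\mathbb T^n$;

(b) for a dense set of $\eta\in O$ the terms $A_j(\eta)$ are unbounded.

**Proposition 4 (comparison).**

1. $\Gamma(\kappa)\ge h\big(\frac{\kappa-1}4\big)\ge\max\Big\{h\big(\frac p4\big),\sqrt{\frac{32}{9(\kappa+3)}}\Big\}$. If $\kappa>1$, then $\Gamma(\kappa)>g(\kappa)>h(p)$.
2. $R(\kappa)>h(p)$ on every graph with a cycle, and $R(\kappa)>g(\kappa)$ when $\kappa\ge4$.
3. Both $\Gamma(k)$ and $\Gamma_*(k)$ equal $\sqrt{32/(9k)}+O(k^{-3/2})$.

On trees the series has only one term, so no comparison is needed there. For large $\kappa$, each threshold is asymptotic to $c/\sqrt\kappa$:

| Conclusion | Best previous $c$ | New $c$ | Upper bound on $c$ (new) |
|---|---|---|---|
| A stable equilibrium exists | $4/3\approx1.333$ [2] | $\sqrt{32/9}\approx1.886$ | $\sqrt{32/9}$ |
| The series converges | $\sqrt{8/9}\approx0.943$ [1] | $\sqrt{2.7}\approx1.643$ | $\sqrt{32/9}$ |

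In particular, no condition $\|\eta\|\le c_0$ with an absolute constant $c_0>0$ guarantees a stable equilibrium, even if arbitrary angles and winding numbers are allowed.

**Scope.** I do not claim that $\Gamma$ is optimal for $k<4$. The best convergence radius is determined only up to an asymptotic factor of less than $1.15$. Absolute convergence refers to the homogeneous terms $A_j(\eta)$, which are the terms used in the approximations and tests of [1]. I make no claim about their further expansion into monomials.

## 3. Existence

As in [4], we extend the sine monotonically. Let $\sigma$ be the odd function with $\sigma(s)=\sin s$ on $[0,\pi/2]$ and $\sigma(s)=1+s-\pi/2$ for $s\ge\pi/2$.

**Lemma 5.** The map $z\mapsto P\sigma(z)$ is a homeomorphism of $V$. In particular, there is at most one $\pi/2$-cohesive solution.

*Proof.* The matrix $P$ is the orthogonal projection onto $V$ for the inner product $u^\top\mathcal Av$. The map is therefore the gradient on $V$ of $\sum_ea_e\int_0^{z_e}\sigma$. This function is strictly convex and superlinear, so its gradient is a continuous bijection. Invariance of domain gives continuity of the inverse. ∎

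**Lemma 6.** Let $0<\theta\le\pi/2$ and $\lambda=(\sin\theta+E(\theta))/\theta$.

(a) $|\sin s-\lambda s|\le E(\theta)$ for $|s|\le\theta$.

(b) The maximum defining $E(\theta)$ is attained at some $u\in(0,\frac12)$.

(c) $E(\theta)\le\frac14(\theta-\sin\theta)$.

*Proof.* (a) By the definition of $E$, we have $\sin(u\theta)-\lambda u\theta\le(1+u)E-uE=E$ for $u\in[0,1]$. The function $\sin s-\lambda s$ is concave on $[0,\theta]$ with endpoint values $0$ and $-E$, so it is at least $-E$ there. It is also odd.

(b) The $u$-derivative has the sign of $(1+u)\theta\cos(u\theta)-\sin\theta-\sin(u\theta)$. This expression decreases in $u$ and is positive at $u=0$. At $u=\frac12$ it equals $(3b-2\sin b-\tan b)\cos b$, where $b=\theta/2$. This is negative, because $2\cos s+\cos^{-2}s>3$ on $(0,\pi/2)$ by the AM–GM inequality.

(c) Put $d(s)=s-\sin s$. The ratio $d(s)/s^3=\frac12\int_0^1(1-v)^2\cos(vs)\,dv$ decreases on $(0,\pi/2]$. Hence
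$$\sin(u\theta)-u\sin\theta=u\,d(\theta)-d(u\theta)\le(u-u^3)\,d(\theta).$$
Finally, $(u-u^3)/(1+u)=u(1-u)\le\frac14$. ∎

The idea of subtracting a linear function from the sine before taking norms comes from [2], where the multiplier $\sin s/s$ is centred. We use instead the best uniform linear approximation of the sine itself.

**Proof of Theorem 1(a).** Let $z\in V$ with $\|z\|=\theta\in(0,\pi/2]$. Since $P\sin z=\lambda z+P(\sin z-\lambda z)$, Lemma 6(a) gives
$$\|P\sin z\|\ge\lambda\theta-kE(\theta)=F_k(\theta). \tag{2}$$
Assume $\eta\ne0$, and choose $\theta\in(0,\gamma]$ with $\|\eta\|\le F_k(\theta)$. By Lemma 5, the solution $z(t)$ of $P\sigma(z)=t\eta$ is continuous in $t$, and $z(0)=0$.

If $\|z(1)\|>\theta$, then $\|z(t)\|=\theta$ for some $t<1$. Then (2) gives $F_k(\theta)\le t\|\eta\|<\|\eta\|$, a contradiction. So $z(1)$ is $\theta$-cohesive, and it is unique by Lemma 5. Under either extra hypothesis we can choose $\theta<\pi/2$, which gives stability. ∎

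**Proof of Proposition 4.** Write $h(s)=\int_0^{\arccos(s/(s+1))}\big((s+1)\cos\theta-s\big)d\theta$ and substitute $v=(s+1)(1-\cos\theta)$. This gives
$$\sqrt{s+1}\,h(s)=\int_0^1\frac{(1-v)\,dv}{\sqrt{v\,\big(2-v/(s+1)\big)}}. \tag{3}$$
The right side decreases from $1$ at $s=0$ to $\sqrt{8/9}$ as $s\to\infty$.

Part 1 follows from Lemma 6(c), from (3), and from $\kappa-1\le p$.

For part 2, if $p\ge1$ then $R(\kappa)^2\ge2.7/(p+4)>1/(p+1)\ge h(p)^2$. If $\kappa\ge4$, then (3) and $h(1)=\sqrt3-\pi/3$ give
$$g(\kappa)^2\le\frac{4h(1)^2}{\kappa+1}<\frac{1.9}{\kappa+1}<\frac{2.7}{\kappa+3}.$$

For part 3, note that $E_*(\theta)=\theta^3/24+O(\theta^5)$ and that $E_*(\theta)/\theta^3$ is bounded below by a positive constant on $(0,\pi/2]$. The maximizer in $\Gamma_*(k)$ is therefore $O(k^{-1/2})$. It follows that
$$\Gamma_*(k)\le\max_{\theta\ge0}\big(\theta-k\theta^3/24\big)+O(k^{-3/2})=\sqrt{32/(9k)}+O(k^{-3/2}).$$
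The bound $\Gamma(k)\ge\sqrt{32/(9(k+3))}$ from part 1 matches this. ∎

## 4. Convergence of the series

The proof in [1] bounds the nonlinearity on a full polydisc. We use the fact that $\eta$ is real and complexify only its amplitude. The angles then stay near a line segment, where the cubic term has a good linear approximation. The following inequality quantifies this. For comparison, $|x+w|^3$ reaches $64$ on the same set.

**Lemma 7.** Let $q(x,w)=(x+w)^3-10x-15w$. Then $|q(x,w)|\le20$ for real $|x|\le3$ and complex $|w|\le1$.

*Proof.* By oddness and the maximum principle, we may assume $0\le x\le3$ and $|w|=1$. Put $c=\operatorname{Re}w$ and $X=x^2\in[0,9]$, and define
$$C=X^3-17X^2+73X+256,\qquad U=5+9X-X^2\ge5,\qquad W=X^2-13X+46>0 .$$
Expanding the square of the modulus gives
$$|q|^2=C+6xWc-12Uc^2-8x(10-X)c^3 .$$
If $c\ge0$, drop the last term and maximize the quadratic in $c$. This gives $|q|^2\le C+3XW^2/(4U)$. If $c<0$, then $|q|^2\le C$, because
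$$8x(10-X)\le4(1+X)(10-X)=4(U+5)\le8U.$$
It remains to show that $C+3XW^2/(4U)\le400$. This follows from the identity
$$4U(400-C)-3XW^2=(9-X)\big[X^3(17-X)+52X^2-256X+320\big].$$
The right side is nonnegative on $[0,9]$, since $256^2<4\cdot52\cdot320$. ∎

We use the Earle–Hamilton theorem [8]: a holomorphic map of an open ball in a complex Banach space into a smaller concentric ball has a unique fixed point, and every orbit converges to it.

**Proof of Theorem 2.** Assume $\eta\ne0$. Put
$$\xi=\frac{3\eta}{\|\eta\|},\qquad K=\kappa+\frac85,\qquad T=\frac3{10K}\le\frac3{26},\qquad r(s)=\sin s-s+\frac{s^3}6.$$

*Step 1: a fixed-point equation.* For complex $\tau$ with $|\tau|^2\le T$, we seek $z=\tau(\xi+v)$, with $v$ in the complexification of $V$, such that
$$P\sin z=\big(\tau-\tfrac53\tau^3\big)\xi. \tag{4}$$
We have $P\xi=\xi$, $Pv=v$ and $(\xi+v)^3=10\xi+15v+q(\xi,v)$. So (4) holds whenever $v$ is a fixed point of
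$$\Phi_\tau(v)=\tfrac52\tau^2v+\tfrac16\tau^2Pq(\xi,v)-\tau^{-1}P\,r\big(\tau(\xi+v)\big).$$
This map is entire in $(\tau,v)$. For $\|v\|\le1$, its last term has norm at most
$$\kappa\sum_{j\ge2}\frac{4^{2j+1}T^j}{(2j+1)!}\le\frac{128}{15}\cdot\frac{\kappa T^2}{1-8T/21}\le9\kappa T^2\le\frac{27}{10}T .$$
By Lemma 7,
$$\|\Phi_\tau(v)\|\le T\big(\tfrac{10}3\kappa+\tfrac{26}5\big)<T\big(\tfrac{10}3\kappa+\tfrac{16}3\big)=1 .$$
Hence the iterates $\Phi_\tau^i(0)$ converge to a fixed point $v(\tau)$. They are uniformly bounded and holomorphic in $\tau$, so $v(\tau)$ is holomorphic for $|\tau|<\sqrt T$ by Vitali's theorem. It is real for real $\tau$.

*Step 2: return to the amplitude.* Let $t_0=\sqrt T\,(1-\frac53T)$. For $|t|<t_0$, Rouché's theorem shows that $\tau-\frac53\tau^3=t$ has exactly one root in $|\tau|<\sqrt T$. The root is simple, so it is holomorphic in $t$. It is real for real $t$.

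We obtain a holomorphic function $z(t)$ on $|t|<t_0$ with
$$z(0)=0,\qquad Qz(t)=0,\qquad P\sin z(t)=t\xi,\qquad\|z(t)\|\le4\sqrt T<1.36 .$$
Moreover,
$$(3t_0)^2=\frac{27}{10K}\Big(1-\frac1{2K}\Big)^2>\frac{27}{10(K+7/5)}=R(\kappa)^2 .$$
This inequality is equivalent to $8K^2-23K+7>0$, which holds for $K\ge13/5$.

*Step 3: identify the series.* Near $t=0$, the function $\phi(t)=\sin z(t)$ satisfies $P\phi+Q\arcsin\phi=t\xi$. Its Taylor series is therefore $\sum_jt^jA_j(\xi)$, and this converges absolutely for $|t|<t_0$.

Take $t=\|\eta\|/3<t_0$. Then $z(t)$ is a real solution of (1) with $\|z(t)\|<\pi/2$. So it is the unique cohesive solution, and it is stable. Since $\|\phi\|\le\sinh1.36<2$ on the disc, Cauchy's estimate gives the bound on $A_j(\eta)$. ∎

**Remark.** The same coefficients recover the solution in the whole range $\|\eta\|<\Gamma(\kappa)$. By Theorem 1(a) and the implicit function theorem, the solution for $t\eta$ is analytic along $0\le t\le1$. Lindelöf's theorem [9] says that if $f(t)=\sum c_jt^j$ continues analytically along $[0,1]$, then $\sum j^{-\varepsilon j}c_j\to f(1)$ as $\varepsilon\downarrow0$. Hence $\sin z^*=\lim_{\varepsilon\downarrow0}\sum_jj^{-\varepsilon j}A_j(\eta)$.

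## 5. Exact optimality

We build networks recursively. Each step increases one nonlinear angle while keeping $\|\eta\|$ and the projection norms below fixed bounds.

We use the classical electrical meaning of $P$. View the weights as conductances, and drive a unit current from the tail of $e$ to its head. Then $P_{ef}$ is the current in $f$. Write $|P_e|$ and $|Q_e|$ for the $\ell_1$ norms of the rows indexed by $e$.

A *device* $D$ consists of a weighted graph, a vector $z\in V$, and a root edge $e$. Its linear angles are $\eta=P\sigma(z)$. Its *root data* are
$$\theta=z_e,\qquad y=\eta_e,\qquad \ell=|P_e| .$$

**The ring construction.** Fix integers $N,N'\ge1$, a resistance $r>0$, an angle $\theta'$, and a large number $M$.

1. Take $N$ copies of $D$, with all weights multiplied by $M$. Glue them in a chain so that their roots form a directed path.
2. Continue this path with $N'$ new *plain* edges of resistance $1$.
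3. Join the start of the path to its end by a new root edge of resistance $r$.

Keep the angles $z$ on the copies. Give the new root the angle $\theta'$, and give each plain edge the angle $-b$, where $b=(N\theta-\theta')/N'$. The angles are consistent around every cycle, so the result is a device.

Starting from a single edge, this construction produces polygons glued along edges in a tree pattern, with each edge in at most two polygons. Such graphs are outerplanar.

**Lemma 8.** Put
$$S=\frac{Ny-N'\sigma(b)-\sigma(\theta')}{r+N'},\qquad \Lambda=\frac{1+N\ell+N'}{r+N'} .$$
As $M\to\infty$, the following limits hold.

* For an edge in a copy, its row of $P$ tends to its row in $D$, extended by zero.
* For a plain edge $f$, we have $\eta_f\to-\sigma(b)-S$ and $|Q_f|\to\Lambda$.
* For the new root $e'$, we have $\eta_{e'}\to\sigma(\theta')+rS$, $\ |Q_{e'}|\to r\Lambda$, and $|P_{e'}|\to\dfrac{N'+r(N\ell+N')}{r+N'}$.

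*Proof.* Seen from the ends of its root, a copy is a resistor of resistance $O(1/M)$. A current $i$ passing through it is distributed as $i$ times the root row of $P$ in $D$. This distribution has $\ell_1$ norm $|i|\ell$, and its pairing with $\sigma(z)$ is $iy$.

A unit current driven across an edge inside a copy creates an open-circuit voltage $O(1/M)$ across the root of that copy. It therefore sends only $O(1/M)$ around the ring. This proves the first statement.

Now drive a unit current across a plain edge or across the new root. The fraction that goes the long way around the ring tends to $1/(r+N')$ or $r/(r+N')$, respectively. The rest uses the edge itself. The stated formulas follow. ∎

**Proof of Theorem 1(b).** Call a device *admissible* if $\|Q\|<k-1$ and $\|\eta\|<\rho$. An admissible device has $\ell\le\|P\|<k$ and $|y|<\rho$. A single edge with a small positive angle is admissible. Let $\delta=\rho-\Gamma(k,\gamma)>0$.

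*Claim.* From an admissible device with $0<\theta\le\gamma$, we can build an admissible device whose root angle satisfies $\sigma(\theta')\ge\sigma(\theta)+\delta/k$.

Take $u$ from Lemma 6(b), and put
$$c=1/u>2,\qquad\beta=u\theta,\qquad\alpha=\frac{k-1}{k+c}\in(0,1).$$
Then
$$c\sin\beta=\sin\theta+(c+1)E(\theta),\qquad\alpha(c+1)=(1-\alpha)(k-1),\qquad1-\alpha\ge1/k.$$
Define $\theta'$ by $\sigma(\theta')=(1-\alpha)\rho+\alpha c\sin\beta$. These relations give
$$\sigma(\theta')=\sin\theta+(1-\alpha)\big(\rho-F_k(\theta)\big)\ge\sin\theta+\delta/k .$$

Apply the ring construction with $r=\alpha c$ and $N'=\lfloor cN\rfloor$. As $N\to\infty$, we have $b\to\beta$, $S\to y/c-\sin\beta$ and $\Lambda\to1+\ell/c$. The limits in Lemma 8 then tend to the following values.

| Edge | Linear angle | Row norm of $Q$ |
|---|---|---|
| new root | $(1-\alpha)\rho+\alpha y\in(-\rho,\rho)$ | $\alpha(\ell+c)<k-1$ |
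| plain | $-y/c\in(-\rho,\rho)$ | $1+\ell/c<1+k/2\le k-1$ |

The last inequality uses $k\ge4$. The edges in the copies inherit their strict bounds from $D$. Choosing first $N$ and then $M$ large proves the claim.

After finitely many steps we reach an admissible device with root angle greater than $\gamma$. By Lemma 5, its vector $z$ is the only solution in $V$ of $P\sigma(z)=\eta$. A $\gamma$-cohesive solution of (1) would be a second one, so none exists. ∎

## 6. Failure on the whole torus

The long cycles of Section 5 may carry stable states with nonzero winding. To exclude these we use pentagons, at the cost of replacing $E$ by $E_*$.

Call a device with $\|z\|<\pi/2$ *monostable* if every weakly stable equilibrium on the torus, for $\omega=B\mathcal A\sin z$, has edge angles $z$ modulo $2\pi$. A single edge is monostable.

**Lemma 9.** Let $D$ be monostable. Let $G_M$ consist of a chain of copies of $D$, with weights multiplied by $M$, together with further nodes and edges whose weights are fixed. Let $\omega_M=B\mathcal Af$, where $f$ is a fixed edge vector equal to $\sin z$ on each copy. Then every limit point, as $M\to\infty$, of weakly stable equilibria has angles $z$ modulo $2\pi$ on each copy.

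*Proof.* Let $\zeta$ be the limiting angles. Divide the equilibrium equations by $M$ and pass to the limit. This shows that $a_e(\sin\zeta_e-\sin z_e)$, with the unscaled weights, is a circulation on the chain. Every cycle of the chain lies in a single copy, so this is a circulation on each copy. Thus $\zeta$ restricts to an equilibrium of $D$.

Extend a test vector on one copy so that it is constant on every other copy. Divide the quadratic form of $H$ by $M$ and pass to the limit. This shows that the restricted equilibrium is weakly stable. Monostability finishes the proof. ∎

**Lemma 10.** Let $D$ be monostable, $0<\theta\le\theta'\le\pi/8$ and $0<r\le2$. For large $M$, the ring with $N=N'=2$ is monostable.

*Proof.* It suffices to show that every limit point of weakly stable equilibria is the prescribed state. Indeed, an equilibrium near that state lifts to a $\pi/2$-cohesive solution, and so equals it by Lemma 5.

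Consider such a limit point. Let $\zeta_1,\zeta_2$ be its angles on the plain edges and $\zeta_0$ its angle on the new root. By Lemma 9, $\zeta_0\equiv2\theta+\zeta_1+\zeta_2$.

Exactly two nodes lie outside the copies. Their equilibrium equations are
$$\sin\zeta_1=\sin\zeta_2,\qquad r\sin\zeta_2+\sin\zeta_0=-r\sin b+\sin\theta' .$$
With $c_i=\cos\zeta_i$, the principal submatrix of $H$ at these two nodes is
$$\begin{pmatrix}c_1+c_2&-c_2\\-c_2&c_2+c_0/r\end{pmatrix}\succeq0 .$$
We have $c_1=\pm c_2$, and $c_1=-c_2\ne0$ would make the determinant negative. So $c_1=c_2\ge0$, and we may take $\zeta_1=\zeta_2=\zeta\in[-\pi/2,\pi/2]$.

Put $\psi(\zeta)=r\sin\zeta+\sin(2\theta+2\zeta)$. The second equation says that $\psi(\zeta)=\psi(-b)$. The test vector $(\frac12,1)$ gives $\psi'(\zeta)\ge0$.

Write $s=\theta+\zeta$, which exceeds $-\pi/2$. There are three ranges.

* If $|s|\le\pi/4$, then $\psi'>0$.
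* If $\pi/4\le|s|\le\pi/2$, then $\psi''=-r\sin\zeta-4\sin2s$ has the sign of $-s$. So $\psi'$ decreases as $|s|$ grows.
* If $s>\pi/2$, then $\psi'\le2\sin\theta-2\cos2\theta<0$.

Hence $\{\psi'\ge0\}\cap[-\pi/2,\pi/2]$ is an interval, and $\psi$ is strictly increasing on it. The interval contains $-b$, where $s=\theta'/2$. Therefore $\zeta=-b$ and $\zeta_0\equiv\theta'$. ∎

**Proof of Theorem 3(a).** Since $\Gamma_*(k)<1$, we may assume $\rho<1$. Call a device *good* if it is monostable and
$$\|P\|<k,\qquad\|\eta\|<\rho,\qquad y>0,\qquad0<\theta\le\pi/8.$$
A single edge with a small positive angle is good.

*One step.* Let $D$ be good, $\theta\le\theta'\le\pi/8$ and $j\in[4,k]$. Use the ring with $N=N'=2$ and $r=2(j-1)/(j+2)\in[1,2)$. Put
$$\mu=\frac{2j-2}{2j+1},\qquad Y_j(\theta,\theta')=\frac{(j+2)\sin\theta'-2(j-1)\sin(\theta-\theta'/2)}3 .$$
By Lemma 8, as $M\to\infty$ the new root data tend to
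$$y'=\mu y+(1-\mu)Y_j(\theta,\theta'),\qquad\ell'=\mu\ell+(1-\mu)j<k. \tag{5}$$
On a plain edge, the limiting row norm of $P$ is at most $1+\Lambda\le2+2k/3<k$. Its limiting linear angle is $y'/2-y$, because linear angles are consistent around the pentagon. By Lemma 10, the new device is therefore good for large $M$, provided that
$$0\le Y_j(\theta,\theta')<\rho. \tag{6}$$

*Raising the angle.* We have $Y_j(\theta,\theta)=\sin\theta-(j-1)E_*(\theta)$ and $0<\partial_{\theta'}Y_j\le j$. If $\theta'-\theta\le(\rho-\Gamma_*(k))/(2k)$, it follows that
$$Y_k(\theta,\theta')<\rho,\qquad Y_4(\theta,\theta')\ge2\sin\theta-2\sin\tfrac\theta2>0 .$$
By continuity in $j$, some $j\in[4,k]$ satisfies (6). Finitely many steps therefore give a good device with $\theta=\pi/8$.

*Reducing $y$ and $\ell$.* Now keep $\theta'=\theta=\pi/8$ and take
$$j=j_*=1+\frac{3\cos(\pi/16)}{1-\cos(\pi/16)}\in(154,155).$$
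Then $Y_j=0$, so (5) contracts $(y,\ell)$ towards $(0,j_*)$. Repeat this step, choosing the values of $M$ so that the errors in (5) tend to zero. We obtain a good device with
$$\theta=\pi/8,\qquad0<y<\rho/8,\qquad\ell<155 .$$

*The final network.* Chain eight copies of this device from a node $u$ to a node $v$, with weights multiplied by $M$. Add a node $w$ and unit-weight edges $w\to u$ and $w\to v$. Set $\omega=B\mathcal Af$, where $f=\sin z$ on the copies and $f=\rho/2$ on the two new edges. Then $\eta=Pf$.

The current computation of Lemma 8 applies to this ring. As $M\to\infty$, the rows of $P$ belonging to the copies tend to their old values. A unit current across a new edge splits equally between its two routes. So the two new rows have limiting norm $1+4\ell<621<k$, and their linear angles tend to $\rho/2\pm4y\in(0,\rho)$. Thus $\kappa<k$ and $\|\eta\|<\rho$ for large $M$.

Suppose that weakly stable equilibria existed for arbitrarily large $M$. By Lemma 9, a limit point would satisfy $x_u-x_v\equiv\pi$. The equation at $w$ would then read
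$$\rho=\sin(x_w-x_u)+\sin(x_w-x_v)=0,$$
which is false. So we can fix a large $M$ for which there is no weakly stable equilibrium.

The set of $\eta$ that admit a weakly stable equilibrium is the image of the compact set $\{x:H(x)\succeq0\}$ under $x\mapsto P\sin(B^\top x)$. It is therefore closed. Its complement in $\{\|\eta\|<\rho\}$ is the required set $O$. ∎

**Proof of Theorem 3(b).** Suppose that $\sup_j\|A_j(\eta)\|<\infty$ at every point of some nonempty open subset of $O$. By Baire's theorem, the $A_j$ are uniformly bounded on a ball $O'\subset O$. Markov's polynomial inequality, applied on segments, then shows that their derivatives along $V$ satisfy $\|DA_j(\eta)\|=O(j^2)$ at each $\eta\in O'$.

Let $Z\subset\mathbb T^n$ be the set of states with $\cos z_e=0$ on at least two edges. Modulo rotation, it is a finite union of tori of dimension $n-3$. The cone $\{sP\sin(B^\top x):x\in Z,\ s\in\mathbb R\}$ therefore has measure zero in $V$, which has dimension $n-1$. Choose $\eta\in O'$ outside this cone.

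Follow the analytic branch $x(t)$ of equilibria for $t\eta$, starting from $x(0)=0$. Let $[0,t_c)$ be the maximal interval on which it exists with $H\succ0$ on $\mathbf1^\perp$. Then $t_c<1$, since otherwise a limit point as $t\uparrow1$ would be a weakly stable equilibrium for $\eta$.

Let $x_c$ be a limit point of $x(t)$ as $t\uparrow t_c$. By maximality and the implicit function theorem, $H(x_c)v=0$ for some nonconstant vector $v$. By the choice of $\eta$, we have $x_c\notin Z$.

Along the branch, the derivative of $\sin z$ with respect to $\omega$ is
$$J(t)=\operatorname{diag}(\cos z(t))\,B^\top H(x(t))^\dagger .$$
For small $t$ this equals $\sum_jt^{j-1}DA_j(\eta)B^\top L^\dagger$, a series that converges for $|t|<1$. By analyticity the equality holds on all of $[0,t_c)$. Since $t_c<1$, the matrix $J$ is bounded there.

Now pass to the limit in the identity
$$\operatorname{diag}(\cos z(t))\,B^\top v=J(t)H(x(t))\,v .$$
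At $x_c$ we get $\cos z_e=0$ on every edge across which $v$ changes. These edges contain a cut. Since $x_c\notin Z$, the cut is a single bridge $e$. The row of $P$ at a bridge is the corresponding unit vector, so $t_c|\eta_e|=|\sin z_e|=1$. This contradicts $t_c<1$ and $\|\eta\|<1$. ∎
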